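# Complex Monge–Ampère flows with arbitrary non-pluripolar measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the complex Monge–Ampère flow along any Lipschitz path of big forms on a compact Kähler manifold, for any finite non-pluripolar measure and any initial potential of positive mass. Measures of infinite mass with quasi-plurisubharmonic poles are also allowed. The solution exists until its mass tends to zero. We also prove a comparison principle with no semi-concavity assumption in time. This strengthens the existence and uniqueness theorems of Guedj–Lu–Zeriahi, even in their original setting.

## 1. Introduction

Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n$, with $\int_X\omega^n=1$. We study the equation

$$\langle(\theta_t+dd^c\varphi_t)^n\rangle=e^{\dot\varphi_t+F(t,x,\varphi_t)}\mu, \tag{1.1}$$

where the brackets denote the non-pluripolar product.

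### Previous results

Guedj, Lu and Zeriahi [GLZ, Theorems A and B] solved (1.1) under the following assumptions:

- the $\theta_t$ form a $C^2$ family of semipositive big forms, with $\pm\dot\theta_t\le A_0\theta_t$ and $\ddot\theta_t\le A_0\theta_t$;
- $F$ is continuous, quasi-increasing in its last variable $r$, and locally Lipschitz and semi-convex in $(t,r)$;
- $\mu=g\,dV$ with $g\in L^p$, $p>1$, and $g>0$ almost everywhere;
- $\varphi_0$ is bounded.

They proved uniqueness among solutions that are semi-concave in $t$.

Dang [Da] treated big classes with $\theta_t\ge c(t)\theta$, where $c$ is increasing. He assumes an $L^p$ density, a convex increasing $F$, and initial data with minimal singularities. His comparison principle requires a semi-concave supersolution with minimal singularities.

Kang [Ka2] obtained bounded solutions in the semipositive setting for two kinds of measures: $\mu=e^{c\psi}(\omega+dd^c\psi)^n$ with $\psi$ bounded, and $\mu$ dominated by the Monge–Ampère measure of a Hölder potential. The comparison principles of [Ka1, Ka2] allow $\mu$ dominated by the Monge–Ampère measure of a bounded potential. They require both functions to be bounded and semi-concave.

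Arbitrary initial currents have been treated for Kähler classes and smooth volume forms [GZ1, DL, DGL]. Log canonical singularities have been treated on projective varieties [CGLS, Da].

### Setting

Fix $T<\infty$ and $L\ge1$. Infinite time intervals are handled by exhaustion. We assume:

- **(H1)** The $\theta_t$, $0\le t\le T$, are smooth closed real $(1,1)$-forms with big classes, and $\pm\theta_t\le L\omega$, $\pm(\theta_t-\theta_s)\le L|t-s|\omega$.
- **(H2)** $F$ is Borel, $|F(t,x,0)|\le L$, and $|F(t,x,r)-F(s,x,r')|\le L(|t-s|+|r-r'|)$.
- **(H3)** $\mu\ne0$ is a positive Borel measure that does not charge pluripolar sets, and $\mu_0:=e^\chi\mu$ is finite for some quasi-psh $\chi\le0$.

Quasi-psh functions are never identically $-\infty$. Convergence *in measure* refers to $\mu_0$, and $L^1$ means $L^1(\omega^n)$.

Write $\mathrm{MA}_\theta(u)=\langle(\theta+dd^cu)^n\rangle$ and $\mathrm{MA}_t=\mathrm{MA}_{\theta_t}$. The *mass* of $u$ is $\int_X\mathrm{MA}_\theta(u)$. The class $\mathcal E(\theta)$ consists of the $\theta$-psh functions of mass $\mathrm{vol}(\theta)$. We abbreviate $F(t,x,u(x))$ to $F(t,u)$.

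A **potential** on an interval $I$ is a family $u_t\in\mathrm{PSH}(\theta_t)$ with the following property. For each compact interval $J\subset I$ there is a quasi-psh *weight* $\eta\le0$ such that

$$u_t\ge u_s+|t-s|\,\eta\qquad(s\neq t\in J).$$

Constant weights give the parabolic potentials of [GLZ]. A one-sided weighted condition is used in [Da]. The map $t\mapsto u_t$ is locally Lipschitz in $L^1$, and also pointwise outside a pluripolar set. So $\dot u$ exists $dt\otimes\mu$-almost everywhere.

- A potential is a **subsolution** if $\mathrm{MA}_t(u_t)\ge e^{\dot u_t+F(t,u_t)}\mu$ for almost every $t$. Supersolutions and solutions are defined with $\le$ and $=$.
- A potential on $(a,b)$ has **initial value** $u_a\in\mathrm{PSH}(\theta_a)$ if $u_t\to u_a$ in measure as $t\downarrow a$. Convergence in $L^1$ implies this.
- A solution $\Phi$ on $(a,b)$ with initial value $\Phi_a$ is **maximal** if, for all $a\le c<d\le b$, it dominates every subsolution on $(c,d)$ whose initial value is $\le\Phi_c$ $\mu$-a.e.
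- A supersolution $\psi$ on $(a,b)$ is **admissible** if $\psi_t\in\mathcal E(\theta_t)$ for almost every $t$, and $\psi_t\ge w$ for all $t$ near $a$, for some $w\in\mathrm{PSH}(\theta_a)$ of positive mass.

In the setting of [GLZ], every bounded supersolution is admissible.

### Results

**Theorem A (existence).** *Let $\varphi_0\in\mathrm{PSH}(\theta_0)$ have positive mass. There are $T_*\in(0,T]$ and a unique maximal solution $\Phi$ on $(0,T_*)$ with initial value $\varphi_0$, such that either $T_*=T$ or the mass of $\Phi_t$ tends to $0$ as $t\uparrow T_*$. No subsolution with initial value $\le\varphi_0$ exists on a longer interval.*

*As $t\downarrow0$, $\Phi_t$ converges in $L^1$ to $P_\mu\varphi_0$, the largest $\theta_0$-psh function that is $\le\varphi_0$ $\mu$-a.e.*

If $\omega^n\ll\mu$, then $P_\mu\varphi_0=\varphi_0$.

**Theorem B (comparison).** *Let $\varphi$ be a subsolution and $\psi$ an admissible supersolution on $(a,b)$. If they have initial values with $\varphi_a\le\psi_a$ $\mu$-a.e., then $\varphi\le\psi$ on $(a,b)\times X$.*

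**Theorem C (full mass).** *Suppose that for every $\delta>0$ the function $\chi$ in (H3) can be chosen $\delta\omega$-psh; this holds if $\mu$ is finite. Suppose also that either*

1. *all the classes $\{\theta_t\}$ are nef, or*
2. *$\theta_t$ is independent of $t$ and $F$ is nondecreasing in $r$.*

*If $\varphi_0\in\mathcal E(\theta_0)$, then $T_*=T$, $\Phi_t\in\mathcal E(\theta_t)$ for all $t$, and $\Phi$ is the only admissible solution with initial value $\varphi_0$.*

**Theorem D (bounded data).** *Suppose $\theta_t\ge\theta\ge0$, with $\theta$ closed and $\int_X\theta^n>0$. Suppose $\varphi_0$ is bounded and $\mu\le C(\theta+dd^c\rho)^n$ for a bounded $\theta$-psh function $\rho$. Then there is exactly one bounded solution $\Phi$ on $(0,T)$ with initial value $\varphi_0$.*

*If moreover $\theta_t$ is $C^1$ in $t$ and $\pm\dot\theta_t\le A_0\theta_t$, then $\Phi_t\to P_\mu\varphi_0$ pointwise and*

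$$n\log t-C\le\dot\Phi_t\le C/t .$$

*In this theorem the Lipschitz bound in (H2) need only hold for $r$ in bounded sets, provided $F+\lambda r$ is nondecreasing in $r$ for some $\lambda\ge0$.*

Thus the hypotheses $\ddot\theta_t\le A_0\theta_t$ and semi-convexity of $F$ are not needed for existence in [GLZ], and semi-concavity can be deleted from their comparison principle. Theorem C is a parabolic counterpart of the elliptic theorem of [BEGZ] for arbitrary non-pluripolar measures. We make no claim about spatial regularity.

**Log canonical varieties.** Let $Y$ be a compact normal Kähler variety with log canonical singularities. Suppose $\{\omega_Y\}+tK_Y$ is Kähler for $0\le t\le T$. On a log resolution, the Kähler–Ricci flow is (1.1) with $F=0$, nef and big classes, and

$$\mu=\prod_E|s_E|^{2a_E}dV,\qquad a_E\ge-1.$$

Any small positive multiple of $\sum_E\log|s_E|^2$ serves as $\chi$. By Theorem C, every initial potential of full mass generates a unique admissible flow on $(0,T)$. No projectivity is needed.

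**Sharpness.** The integrability condition in (H3) is necessary, because a subsolution $u$ with weight $\eta$ makes $e^{\eta+Lu_t}\mu$ finite for almost every $t$.

Full mass cannot be dropped from Theorem B. On $\mathbb P^1$ take $\theta_t=\mu=\omega$ and $F=0$, and let $\omega+dd^cG$ be a Dirac mass. Let $u$ solve the flow starting from $0$ for the forms $(1-t)\omega$, $t\le1/2$, and the measure $e^G\omega$. Then $0$ and $tG+u_t$ are distinct solutions with initial value $0$.

### Method

For Theorem B we sample both functions on a generic time grid and absorb the discretization error in an auxiliary discrete flow. The use of auxiliary Monge–Ampère equations to absorb errors goes back to Kołodziej [Ko]; see [CC] for a parabolic version.

For existence we use the implicit Euler scheme, as in [CL, Ru], with discrete versions of the first-order estimates of [GLZ]. Their second-order estimate is replaced by a fractional time-regularity estimate for $\dot\varphi$ (Lemma 4.4). This estimate is a localized, quantitative form of the monotonicity argument for doubly nonlinear equations [CV].

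## 2. Tools

We use the following known facts. Here $\theta$ has a big class and $\nu$ is a non-pluripolar measure.

**(T1)** The non-pluripolar product is multilinear and local in the plurifine topology [BT2, BEGZ], and

$$\mathrm{MA}_\theta(\max(u,v))\ge1_{\{u\ge v\}}\mathrm{MA}_\theta(u)+1_{\{u<v\}}\mathrm{MA}_\theta(v).$$

If $u\le v$, the mass of $u$ is at most that of $v$ [WN]. The volume is continuous, and equals $\int_X\theta^n$ on nef classes [Bo, BEGZ].

**(T2)** If closed positive currents satisfy $\langle S_i^n\rangle\ge f_i\nu$ for $i=0,1$, then $\langle(S_0+S_1)^n\rangle\ge(f_0^{1/n}+f_1^{1/n})^n\nu$ [Di; BEGZ, Proposition 1.11]. In particular,

$$\langle((1-\delta)S_0+\delta S_1)^n\rangle\ge f_0^{1-\delta}f_1^\delta\,\nu\qquad(0<\delta<1).$$

**(T3)** Let $u\in\mathcal E(\theta)$ and $v\in\mathrm{PSH}(\theta)$. Suppose that on $\{u<v\}$ we have $\mathrm{MA}_\theta(u)\le f\nu$ and $\mathrm{MA}_\theta(v)\ge g\nu$, with $f<g$ $\nu$-a.e. Then $v\le u$.

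Indeed, the comparison principle [BEGZ, Corollary 2.3] forces $\nu(\{u<v\})=0$, and the domination principle [DDL1, Proposition 2.4] applies.

**(T4)** If $\nu\neq0$ is finite, then $\mathrm{MA}_\theta(u)=c\nu$ has a solution in $\mathcal E(\theta)$ for the normalizing constant $c$ [BEGZ]. So does $\mathrm{MA}_\theta(u)=e^{bu}\nu$, for every $b>0$ [DDL2, §4].

**(T5)** Let $V_\theta$ be the largest nonpositive $\theta$-psh function and $0<\delta<1$. If $u$ has mass $>(1-\delta^n)\mathrm{vol}(\theta)$, then $u\ge(1-\delta)V_\theta+\delta p$ for some $p\in\mathrm{PSH}(\theta)$ [DDL3, Lemma 4.3].

Consequently, if $u\in\mathcal E(\theta)$, $w\in\mathrm{PSH}(\theta)$ and $\alpha>0$, there is an $\alpha\omega$-psh function $\sigma\le0$ with $w+\sigma\le u$. Take $\sigma=\delta p-C$ with $\delta$ small.

**(T6)** Suppose $\theta$-psh functions $u_i$ converge to $u$ in $L^1$, $\mathrm{MA}_\theta(u_i)\ge f_i\nu$, and $f_i\to f$ in $L^1(\nu)$. Then $\mathrm{MA}_\theta(u)\ge f\nu$ [DDL3, Lemma 2.8].

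**(T7)** For $L\omega$-psh functions, $L^1$ convergence implies convergence in $\nu$-measure when $\nu$ is finite; apply [GZ2, Lemma 11.5] to truncations. By compactness of sup-normalized functions, $\sup_Xu_i\to+\infty$ therefore implies $u_i\to+\infty$ in $\nu$-measure.

We also use that an inequality between quasi-psh functions holds everywhere if it holds $\omega^n$-almost everywhere.

### Barriers

Let $0<\varepsilon\le1/2$ and $N\ge L$, and let $I\subset[0,T]$ be an interval of length $\tau\le\varepsilon/(10N)$. A quasi-psh function $v=-W\le-1$ is a **barrier** on $I$ if there are a smooth form $\beta\ge0$ and a closed positive current $R$ such that

$$\pm(\theta_t-\theta_s)\le N|t-s|\beta,\qquad \theta_t+\lambda\,dd^cv\ge\varepsilon\beta+R,\qquad \langle R^n\rangle\ge e^{-NW}\mu \tag{2.1}$$

for all $s,t\in I$ and $1\le\lambda\le1+2\varepsilon$. Subtracting a positive constant from $v$ preserves these conditions. Note that

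$$|F(t,x,r)|\le3NW(x)\quad\text{if }|r|\le2W(x). \tag{2.2}$$

In particular, if $I=[0,\tau]$, then $(1+5Nt)v$ is a subsolution lying between $(1+\varepsilon)v$ and $v$.

**Lemma 2.1.** *For each $m>0$ there are $\varepsilon,N,\tau$ with the following property. If $a\in[0,T)$ and $w\in\mathrm{PSH}(\theta_a)$ has mass at least $m$, there is a barrier $v\le w$ on $[a,a+\tau]\cap[0,T]$, with $\beta=\omega$.*

*Proof.* By (H1) and compactness, there is $\kappa_0\in(0,1]$ such that for each $a$ some $p'\le0$ satisfies $\theta_a+dd^cp'\ge\kappa_0\omega$. Choose $\delta\in(0,1)$ with $(1-\delta^n)L^n<m$. By (T5), there is $p\in\mathrm{PSH}(\theta_a)$ such that $v_0=(1-\delta)p'+\delta p\le w$. Then $\theta_a+dd^cv_0\ge4\kappa\omega$, where $\kappa=(1-\delta)\kappa_0/4$.

Fix $\rho_\mu\le0$ with $\mathrm{MA}_\omega(\rho_\mu)=c\mu_0$. Choose $N\ge L$ so that $\chi/N$ is $\kappa\omega$-psh. Set

$$v=v_0+\kappa\rho_\mu+\chi/N-C,\qquad R=\kappa(\omega+dd^c\rho_\mu).$$

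For large $C$ we have $v\le-1$ and $\langle R^n\rangle\ge e^{Nv}\mu$. Also $\theta_a+dd^cv\ge2\kappa\omega+R$ and $dd^cv\ge-L\omega$. Hence

$$\theta_t+\lambda\,dd^cv\ge(2\kappa-L\tau-2\varepsilon L)\omega+R.$$

Take $\varepsilon=\kappa/(2L)$ and $\tau=\varepsilon/(10N)$. ∎

## 3. The comparison principle

We say that a subsolution has **room** $\kappa>0$ if it is a potential and a subsolution for the forms $\theta_t-\kappa\omega$. By (H2):

> **(∗)** If $\varphi$ has room $\kappa$, and $\sigma\le0$ is $\alpha\omega$-psh with $\alpha e^{LT}<\kappa$, then $\varphi_t+e^{Lt}\sigma$ is a subsolution with room $\kappa-\alpha e^{LT}$.

**Proposition 3.1.** *On a compact interval $J=[a,b]$, let $\varphi$ be a subsolution with room $\kappa>0$. Let $\psi$ be a supersolution on $J$ with $\psi_t\in\mathcal E(\theta_t)$ for almost every $t$. If $\varphi_a\le\psi_a$ $\mu$-a.e., then $\varphi_t\le\psi_t$ for all $t\in(a,b]$.*

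*Proof.* **Step 1: localization.** Both potentials are bounded above on $J\times X$. Choose a common weight $\eta$ that also lies below $\chi$, $\rho_\mu$, and all $\varphi_t,\psi_t$ for $t\in J$.

Given $\delta>0$, choose $\delta$-dense times $s_1,\dots,s_p\in J$ at which $\psi$ has full mass. By (T5), there are $(\delta/p)\omega$-psh functions $\sigma_i\le0$ with $\varphi_{s_i}+\sigma_i\le\psi_{s_i}$. Then

$$\varphi_t+2\delta\eta+\sum_i\sigma_i\le\psi_t\qquad(t\in J).$$

Let $\sigma=\sum_i\sigma_i+3\delta\eta+C_\delta$, normalized by $\sup\sigma=0$. This function is $O(\delta)\omega$-psh, so it tends to $0$ in $L^1$ as $\delta\to0$. By (∗), it suffices to prove the proposition for $\varphi'=\varphi+e^{Lt}\sigma$ with $\delta$ small.

We have $\varphi'\le\psi+\delta\eta+C_\delta$, so $\varphi'\le\psi$ outside some set $\{\eta\ge-M\}$. On that set $\psi\ge-M$. Hence $\varphi'\le\psi$ outside $K=\{\eta\ge-M,\ \sigma\ge-M'\}$, for $M'$ large.

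Rename $\varphi'$ as $\varphi$, and its room as $\kappa$. We have arranged that:

- $\varphi\le\psi$ on $J\times(X\setminus K)$;
- on $J\times K$, both functions are bounded and uniformly Lipschitz in $t$;
- $\nu:=\omega^n+1_K\mu\le C\,\mathrm{MA}_\omega(p_0)$ for a bounded $\omega$-psh function $p_0$.

For the last point take $p_0=\frac12\max(\rho_\mu,-M-1)$.

**Step 2: a time grid.** Put $w=\varphi-\psi$ on $K$. Call $t$ *good* if $\psi_t\in\mathcal E(\theta_t)$, both time derivatives exist $\nu$-a.e. on $K$, and the sub- and supersolution inequalities hold at $t$. Almost every time is good.

Fix $t_*\in(a,b]$. For small $h$ and $s\in(0,h)$, let $t_0=a$ and $t_k=a+s+(k-1)h$ for $1\le k\le k_*$, where $t_{k_*}$ is the last such point $\le t_*$. Write $h_k=t_k-t_{k-1}$, and $Df_k=(f_k-f_{k-1})/h_k$ for any sequence $(f_k)$. With $w_k=w_{t_k}$, set

$$e_k=Dw_k-\dot w_{t_k}.$$

Extend $e_k$ by zero outside $K$ and where the derivative does not exist. The $e_k$ are uniformly bounded. The average over $s$ of $\sum_{k\ge2}h\int|e_k|\,d\nu$ equals

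$$\int_{a+h}^{t_*}\!\int_K\Big|\frac{w_t-w_{t-h}}h-\dot w_t\Big|\,d\nu\,dt,$$

which tends to $0$ by dominated convergence. So we can choose $s=s(h)$ such that all $t_k$ with $k\ge1$ are good and

$$\sum_kh_k\int|e_k|\,d\nu\longrightarrow0\qquad(h\to0). \tag{3.1}$$

**Step 3: an auxiliary flow.** Fix $0<\alpha<\min(\kappa,1)$ and put $g_k=|e_k|/\alpha$. Starting from $\rho_0=0$, solve

$$\mathrm{MA}_\omega(\rho_k)=e^{b_k}\nu,\qquad b_k=D\rho_k-L\rho_k+g_k .$$

For $hL<1$ this is possible by (T4). Comparison with $p_0-C$, using (T3), shows that $\rho_k$ is bounded. By induction $b_k>0$ on $\{\rho_k>0\}$. Since $\omega^n\le\nu$, (T3) also gives $\rho_k\le0$.

Let $E$ be the Monge–Ampère energy,

$$E(\rho)=\frac1{n+1}\sum_{i=0}^n\int\rho\,(\omega+dd^c\rho)^i\wedge\omega^{n-i}.$$

It is concave, so $E(\rho_k)-E(\rho_{k-1})\ge h_k\int D\rho_k\,\mathrm{MA}_\omega(\rho_k)$. Moreover,

$$\int\rho_k\,\mathrm{MA}_\omega(\rho_k)\ge(n+1)E(\rho_k),\qquad \int(g_k-b_k)\,e^{b_k}d\nu\le\int e^{g_k}d\nu .$$

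Thus $x_k=-E(\rho_k)\ge0$ satisfies

$$x_k\le x_{k-1}+h_k\Big((n+1)Lx_k+\int e^{g_k}d\nu\Big).$$

For fixed $\alpha$ the $g_k$ are uniformly bounded. So (3.1) gives $\sum_kh_k\int e^{g_k}d\nu\le T\nu(X)+1$ once $h$ is small in terms of $\alpha$. The discrete Gronwall inequality then bounds $x_k$. Since $\sup\rho_k\ge-x_k$, we obtain

$$\|\rho_k\|_{L^1}\le C_1, \tag{3.2}$$

where $C_1$ is independent of both $\alpha$ and $h$.

**Step 4: induction on the grid.** Choose $\Lambda>0$ with $\dot\varphi+F(t,\varphi)<\Lambda$ on $J\times K$. Put $\gamma_k=\Lambda e^{3Lt_k}$. For small $h$ we have $D\gamma_k-L\gamma_k\ge\Lambda$. We claim that

$$z_k:=\varphi_{t_k}+\alpha\rho_k-\alpha\gamma_k\le\psi_{t_k}\qquad(k\ge1). \tag{3.3}$$

For $k=0$ this inequality holds $\mu$-a.e. Assume it holds $\mu$-a.e. for $k-1$. The set $U=\{z_k>\psi_{t_k}\}$ lies in $K$. On $K$ write

$$y_k=z_k-\psi_{t_k},\qquad \ell=\dot\varphi_{t_k}+F(t_k,\varphi_{t_k}),\qquad \ell'=\dot\psi_{t_k}+F(t_k,\psi_{t_k}).$$

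At $\mu$-almost every point of $U$ we have $w_k>0$ and $Dy_k\ge y_k/h_k\ge Ly_k$. Therefore

$$\begin{aligned}\ell-\ell'&\ge\dot w_{t_k}-Lw_k\\&=(Dy_k-Ly_k)-e_k-\alpha(D\rho_k-L\rho_k)+\alpha(D\gamma_k-L\gamma_k)\\&\ge-\alpha b_k+\alpha\Lambda .\end{aligned}$$

Since $\ell<\Lambda$, this gives $\ell'<(1-\alpha)\ell+\alpha b_k$ $\mu$-a.e. on $U$. On the other hand,

$$\theta_{t_k}+dd^cz_k\ge(1-\alpha)(\theta_{t_k}-\kappa\omega+dd^c\varphi_{t_k})+\alpha(\omega+dd^c\rho_k).$$

By (T2), $\mathrm{MA}_{t_k}(z_k)\ge e^{(1-\alpha)\ell+\alpha b_k}\mu$ on $K$. Now (T3) proves (3.3).

By (3.2) and (3.3),

$$\|(\varphi_{t_{k_*}}-\psi_{t_{k_*}})_+\|_{L^1}\le\alpha(C_1+\Lambda e^{3LT}).$$

Let $h\to0$ and then $\alpha\to0$. ∎

### Proof of Theorem B

We first prove the inequality for a short time. As in [GLZ], we handle the initial time by a lower barrier and a time shift. Take $a=0$.

By admissibility and Lemma 2.1, there is a barrier $v$ on some $[0,\tau]$, $\tau<b$, with $\beta=\omega$ and $v\le\psi_t$. By (T7), $\varphi$ and $\psi$ are bounded above on $(0,\tau)\times X$. After lowering $v$, we may assume $\varphi,\psi\le W$.

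Replace $\varphi$ by $\max(\varphi,(1+5Nt)v)$. This is a subsolution by (T1), because two Lipschitz functions of $t$ have equal derivatives almost everywhere on the set where they agree. Its initial value is still $\le\psi_0$ $\mu$-a.e. Now $|\varphi|\le2W$ and $|\psi|\le W$.

Fix $\delta\in(0,1)$. Set $\kappa=\delta\varepsilon/2$ and $C_\delta=4N+n|\log\delta|$. Choose $s\in(0,\tau)$ such that

$$Ls\le\kappa,\qquad C_\delta s\le\delta\varepsilon,\qquad \psi_s\in\mathcal E(\theta_s),\qquad \mathrm{MA}_s(\psi_s)\ll\mu .$$

Almost every small $s$ qualifies.

**A lower bound for $\psi_s$.** For $0<r<s$ and $t\in[r,s]$, let

$$z_t=(1-\delta)\psi_r+(\delta+C_\delta(t-r))v .$$

By (2.1) and (2.2), we have $\theta_t-\kappa\omega+dd^cz_t\ge\delta R$ and $\dot z+F(t,z)\le n\log\delta-NW$. So $z$ is a subsolution with room $\kappa$, and $z_r\le\psi_r$. Proposition 3.1 gives $\psi_s\ge(1-\delta)\psi_r+\delta(1+\varepsilon)v$. Letting $r\to0$, we get

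$$\psi_s\ge(1-\delta)\varphi_0+\delta(1+\varepsilon)v\qquad\mu\text{-a.e.} \tag{3.4}$$

**A strict subsolution.** Let

$$\varphi^\delta_t=(1-\delta)\varphi_t+\delta(1+\varepsilon+9Nt)v .$$

Since $|\varphi^\delta-\varphi|\le4\delta W$, we have $F(t,\varphi^\delta)\le(1-\delta)F(t,\varphi)+7\delta NW$. By (T2),

$$\mathrm{MA}_{\theta_t-2\kappa\omega}(\varphi^\delta_t)\ge e^{(1-\delta)(\dot\varphi+F(t,\varphi))-\delta NW}\mu\ge e^{\dot\varphi^\delta+F(t,\varphi^\delta)+\delta}\mu .$$

Because $Ls\le\kappa\le\delta$, each shift $t\mapsto\varphi^\delta_{t-s'}$ with $0\le s'\le s$ is a subsolution with room $\kappa$ on $(s',\tau)$.

**Matching at time $s$.** As $r\to0$, $\varphi^\delta_r$ converges in measure to the right side of (3.4). So we can choose $r_i\downarrow0$, $r_i<s$, such that

$$B_i=\{\varphi^\delta_{r_i}>\psi_s+1/i\}\quad\text{satisfies}\quad\mathrm{MA}_s(\psi_s)(B_i)\le4^{-i}.$$

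By (T4), there is an $\omega$-psh function $\sigma\le-1$ with

$$\mathrm{MA}_\omega(\sigma)=c\Big(\omega^n+\sum_i2^i1_{B_i}\mathrm{MA}_s(\psi_s)\Big).$$

Fix $0<\alpha<\kappa e^{-LT}$. For large $i$, the set $\{\varphi^\delta_{r_i}+\alpha\sigma>\psi_s\}$ lies in $B_i$. On $B_i$,

$$\mathrm{MA}_s(\varphi^\delta_{r_i}+\alpha\sigma)\ge c\alpha^n2^i\,\mathrm{MA}_s(\psi_s).$$

Hence $\varphi^\delta_{r_i}+\alpha\sigma\le\psi_s$ for large $i$, by (T3). Proposition 3.1 and (∗) now give

$$\varphi^\delta_{t-s+r_i}+\alpha e^{Lt}\sigma\le\psi_t\qquad(s<t<\tau).$$

Let $i\to\infty$, $\alpha\to0$, $s\to0$ and $\delta\to0$, in this order, taking limits in $L^1$. We obtain $\varphi\le\psi$ on $(0,\tau)$.

**Continuation.** Suppose $\varphi\le\psi$ on $(0,c)$ with $c<b$. Then $\varphi_c\le\psi_c$ by continuity in $L^1$. It remains to check that $\psi$ is admissible on $(c,b)$.

Lemma 2.1, with $m=\min_t\mathrm{vol}(\theta_t)$, gives a fixed $\varepsilon>0$ such that for almost every $s$ there is $v_s\le\psi_s$ with $\theta_s+dd^cv_s\ge\varepsilon\omega$. Let $\eta$ be a weight for $\psi$ near $c$. Take $\delta$ small and such an $s$ with $|s-c|<\delta$. Then $\psi_t\ge v_s+2\delta\eta$ for $|t-c|<\delta$, and $\theta_c+dd^c(v_s+2\delta\eta)\ge\varepsilon\omega/2$. So the short-time result applies at $c$. ∎

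## 4. Short-time existence

**Proposition 4.1.** *Let $v=-W$ be a barrier on $[0,\tau]$, and let $\varphi_0\in\mathrm{PSH}(\theta_0)$ satisfy $\varphi_0\ge v$. There is a maximal solution $\Phi$ on $(0,\tau)$ with initial value $\varphi_0$. For some constant $C$,*

$$\begin{gathered}(1+\varepsilon)v-C\le\Phi_t\le C,\qquad n\log t-CW\le\dot\Phi_t\le CW/t,\\ \Phi_t\ge\varphi_0+n(t\log t-t)-CtW.\end{gathered} \tag{4.1}$$

### The scheme

The sets $K_j=\{W\le j\}$ are compact and have finite $\mu$-measure, by (2.1). Fix $j_0$ with $\mu(K_{j_0})>0$. For $j\ge j_0$, put $\mu_j=1_{K_j}\mu$.

Let $h>0$ be such that $\tau/h$ is an integer, and let $t_k=kh$. Starting from $u_0=\varphi_0$, define $u_k\in\mathcal E(\theta_{t_k})$ by

$$\mathrm{MA}_{t_k}(u_k)=e^{\ell_k}\mu_j,\qquad \ell_k=a_k+F_k,\quad a_k=\frac{u_k-u_{k-1}}h,\quad F_k=F(t_k,u_k). \tag{4.2}$$

To solve (4.2), suppose $u_{k-1}$ is bounded on $K_j$. Replace $F_k$ by $F(t_k,g)$, where $g$ is a bounded Borel function on $K_j$, and apply (T4). By (T3), the solution $u$ is $\ge v-C$, so it is bounded on $K_j$. Again by (T3), the map $g\mapsto u|_{K_j}$ is $hL$-Lipschitz in the supremum norm. Since $hL<1$, it has a fixed point.

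**Lemma 4.2.** *There are constants $C$ and $C_M$, independent of $j,h,k$, such that on $\{W<\infty\}$*

$$(1+\varepsilon)v\le u_k\le C,\qquad a_k\ge n\log t_k-CW,\qquad a_{k+1}\le CW/t_k\qquad(k\ge1),$$

*and*

$$\int_{K_M}(u_k-\varphi_0)\,d\mu\le C_Mt_k\qquad(j_0\le M\le j). \tag{4.3}$$

*Proof.* **Bounds on $u_k$.** Put $z_k=(1+5Nt_k)v$ and suppose $u_{k-1}\ge z_{k-1}$. The function $r\mapsto r/h+F(t_k,x,r)$ is increasing. So on $\{u_k<z_k\}$,

$$\ell_k\le5Nv+F(t_k,z_k)\le-2NW.$$

By (2.1) and (T3), $u_k\ge z_k\ge(1+\varepsilon)v$.

Since $\ell_k\le e^{\ell_k}$ and the masses are at most $L^n$,

$$\int_{K_M}a_k\,d\mu\le L^n+L\int_{K_M}(1+|u_k|)\,d\mu . \tag{4.4}$$

Take $M=j_0$. The lower bound on $u_k$ and the discrete Gronwall inequality then bound $\int_{K_{j_0}}|u_k|\,d\mu$. By (T7), $\sup_Xu_k\le C$. Summing (4.4) gives (4.3).

For the derivative bounds, subtract a constant from $v$, keeping the sets $K_j$ unchanged. We can arrange that $u_k\le W$, that $\varepsilon W\ge4n$, and that

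$$(1+3n+3s)e^{-s/(2n)}<1\quad\text{for all }s\ge\inf W. \tag{4.5}$$

Put $q=(1+2\varepsilon)v$ and $S_k=\theta_{t_k}+dd^cu_k$. Then

$$\varepsilon W\le u_k-q\le3W,\qquad|F_k|\le3NW,\qquad|F_k-F_{k-1}|\le Nh(1+|a_k|).$$

**Upper bound on $a_{k+1}$.** We prove by induction that

$$H_k:=t_ka_{k+1}-2(u_k-q)\le0 .$$

This is clear for $k=0$. For $k\ge1$, write $H_k=(k+2)(z-u_k)$ with $z=(ku_{k+1}+2q)/(k+2)$. By (2.1), $(k+2)(\theta_{t_k}+dd^cz)\ge kS_{k+1}$. Hence

$$\mathrm{MA}_{t_k}(z)\ge e^{\ell_{k+1}-2n/k}\mu_j .$$

On $\{u_k<z\}$ we have $a_{k+1}>2\varepsilon W/t_k\ge8n$ and

$$0<H_k-H_{k-1}=h\big(ka_{k+1}-(k+1)a_k\big).$$

Since $Nkh\le1/20$, it follows that on this set

$$\ell_{k+1}-\ell_k>a_{k+1}\Big(\frac1{2k}-2Nh\Big)\ge\frac{a_{k+1}}{4k}\ge\frac{2n}k .$$

By (T3), $z\le u_k$. Thus $a_{k+1}\le6W/t_k$.

**Lower bound on $a_k$.** Let $A=8N/\varepsilon$. We prove by induction on $k\ge1$ that

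$$G_k:=a_k+A(u_k-q)-n\log t_k\ge0 .$$

We have $hG_k=(1+Ah)(u_k-z)$, where now

$$z=\frac{u_{k-1}+Ahq+nh\log t_k}{1+Ah}.$$

By (2.1), $(1+Ah)(\theta_{t_k}+dd^cz)\ge S_{k-1}+AhR$. Put $y_k=e^{\ell_k/n}$ for $k\ge1$, and $y_0=0$. By (T2) and (T3), it suffices to show that

$$(1+Ah)y_k-y_{k-1}<Ah\,e^{-NW/n}\quad\text{on }\{G_k<0\}. \tag{4.6}$$

On this set, $s:=n\log t_k-a_k>8NW$ and $|a_k|=s+n|\log t_k|\ge1$. If $k\ge2$, the inequality $G_k<G_{k-1}$ gives

$$a_{k-1}-a_k>n\log(1-1/k)-Ah|a_k|.$$

Also $F_{k-1}-F_k\ge-Ah|a_k|$. Therefore

$$y_{k-1}\ge y_k\,(1-1/k-2Ah|a_k|).$$

This last inequality is trivial for $k=1$. In all cases,

$$(1+Ah)y_k-y_{k-1}\le y_k\big(1/k+3Ah|a_k|\big)\le Ah\,\frac{y_k}{t_k}\,(1+3n+3s).$$

Finally, $\ell_k\le n\log t_k-s+3NW\le n\log t_k-s/2-NW$. So $y_k/t_k\le e^{-s/(2n)}e^{-NW/n}$, and (4.5) proves (4.6). ∎

### Compactness of the time derivatives

On a ball $B\subset\mathbb C^n$, the differences of bounded psh functions form an algebra $\mathcal D$. We use the Bedford–Taylor calculus in $\mathcal D$ [BT1, BT2]: the Leibniz rule, integration by parts when one factor has compact support, and the Cauchy–Schwarz and Chern–Levine–Nirenberg inequalities.

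**Lemma 4.3.** *Let $\xi\in\mathcal D$ have compact support $K$, and write $\|f\|=\sup_K|f|$. Let $U_0,\dots,U_p$ be psh on $B$ with $|U_i|\le M$, and put $\Delta=\sum_i\|U_i-U_{i-1}\|$. Then*

$$\sum_{i=1}^p\int\xi^2(U_i-U_{i-1})\big((dd^cU_i)^n-(dd^cU_0)^n\big)\le C\Delta^{3/2},$$

*where $C$ depends only on $B$, $\xi$ and $M$.*

*Proof.* Let $\mathcal C$ be the convex set of psh functions $U$ with $|U|\le M$. Below, $f$ and $g$ are differences of two elements of $\mathcal C$, and $\Theta$ is a wedge product of $n-1$ currents $dd^cU$ with $U\in\mathcal C$. Integration by parts gives

$$\int\xi^2f\,dd^cf\wedge\Theta+\int\xi^2df\wedge d^cf\wedge\Theta=\frac12\int f^2\,dd^c(\xi^2)\wedge\Theta .$$

All these measures are supported in $K$. By the Chern–Levine–Nirenberg inequalities,

$$\int\xi^2f\,dd^cf\wedge\Theta\le C\|f\|^2,\qquad \int\xi^2df\wedge d^cf\wedge\Theta\le C\|f\| . \tag{4.7}$$

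The Leibniz rule reads

$$\big(dd^c(\xi^2f)-\xi^2dd^cf\big)\wedge\Theta=f\,dd^c(\xi^2)\wedge\Theta+4\xi\,d\xi\wedge d^cf\wedge\Theta .$$

So Cauchy–Schwarz and (4.7) give

$$\Big|\int g\,\big(dd^c(\xi^2f)-\xi^2dd^cf\big)\wedge\Theta\Big|\le C\|g\|\,\|f\|^{1/2}. \tag{4.8}$$

For $U=U_0+f\in\mathcal C$, put $S_\sigma=dd^c(U_0+\sigma f)$ and

$$\mathcal G(U)=\int_0^1\!\int\xi^2f\,S_\sigma^n\,d\sigma .$$

This is a polynomial along segments. Its derivative in the direction $g$ is

$$\int_0^1\!\int\big(\xi^2g\,S_\sigma^n+n\sigma\,\xi^2f\,dd^cg\wedge S_\sigma^{n-1}\big)\,d\sigma=\int\xi^2g\,(dd^cU)^n+O\big(\|g\|\,\|f\|^{1/2}\big).$$

Here we integrated by parts, applied (4.8), and used $S_\sigma^n+n\sigma\,dd^cf\wedge S_\sigma^{n-1}=\partial_\sigma(\sigma S_\sigma^n)$.

Let $g_i=U_i-U_{i-1}$. By (4.7), the function

$$\sigma\mapsto\int\xi^2g_i\,\big(dd^c(U_{i-1}+\sigma g_i)\big)^n$$

has derivative at most $C\|g_i\|^2$ on $[0,1]$. Integrating the derivative of $\mathcal G$ from $U_{i-1}$ to $U_i$ therefore gives

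$$\int\xi^2g_i\,(dd^cU_i)^n\le\mathcal G(U_i)-\mathcal G(U_{i-1})+C\|g_i\|^2+C\|g_i\|\Delta^{1/2}.$$

In the same way, (4.7) gives

$$\mathcal G(U_p)\le\int\xi^2(U_p-U_0)(dd^cU_0)^n+C\|U_p-U_0\|^2.$$

Sum over $i$. The lemma follows because $\mathcal G(U_0)=0$, and $\|g_i\|$ and $\|U_p-U_0\|$ are at most $\min(\Delta,2M)$. ∎

**Lemma 4.4.** *Fix $M$ and a compact interval $J\subset(0,\tau)$. For small $h$ and every $r=ph$ with $p\ge1$ an integer,*

$$h\sum_{k:\ t_k,\,t_{k+p}\in J}\ \int_{K_M}\Big|a_k-\frac{u_{k+p}-u_k}r\Big|^2d\mu_j\le C\sqrt r,$$

*where $C$ is independent of $j$, $h$ and $p$.*

*Proof.* Work in a relatively compact coordinate ball $B$. Write $\theta_t=dd^cg_t$ there, with $|g_t|\le C$ and $|g_t-g_s|\le C|t-s|$. To obtain such potentials, split $\theta_t$ into its harmonic part and a $dd^c$-exact part. The first lies in a finite-dimensional space. The potential of the second is obtained by applying the Green operator to $\mathrm{tr}_\omega\theta_t$.

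Let $\zeta\in C_c^\infty(B)$, and set

$$\xi=\zeta\max(v+M',0),\qquad U_k=\max(g_{t_k}+u_k,-M''). \tag{4.9}$$

Here $M'$ is chosen so that $v+M'\ge1$ on $K_M$. The support $K$ of $\xi$ lies in $\{W\le M'\}$. By Lemma 4.2, we can choose $M''$, independently of $j,h,k$, so that $g_{t_k}+u_k>-M''$ on $K$. By plurifine locality,

$$(dd^cU_k)^n=f_k\mu_j\quad\text{on }K,\qquad f_k=e^{\ell_k}.$$

For $t_k\in J$, the functions $u_k$, $a_k$ and $\ell_k$ are uniformly bounded on $K$. Lemma 4.3, applied to $U_k,\dots,U_{k+p}$, gives

$$\sum_{i=k+1}^{k+p}\int\xi^2\,(ha_i+g_{t_i}-g_{t_{i-1}})\big((dd^cU_i)^n-(dd^cU_k)^n\big)\le Cr^{3/2}.$$

By (H1), $\xi^2(g_{t_i}-g_{t_{i-1}})/h$ is a difference of uniformly bounded psh functions. After integration by parts, each term involving $g$ is therefore $O(h\|U_i-U_k\|)=O(hr)$. Hence

$$\frac1p\sum_{i=k+1}^{k+p}\int\xi^2a_i(f_i-f_k)\,d\mu_j\le C\sqrt r . \tag{4.10}$$

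Put $Q_i=(a_i-1)f_i$. On $K$ we have $\ell_i-\ell_k=a_i-a_k+O(r)$. So, for a uniform $c>0$,

$$\begin{aligned}a_i(f_i-f_k)-(Q_i-Q_k)&=f_k\big(e^{\ell_i-\ell_k}-1-(a_i-a_k)\big)\\&\ge c\,(a_i-a_k)^2-Cr .\end{aligned}$$

Insert this in (4.10), multiply by $h$ and sum over $k$. For each $1\le l\le p$, the sum $h\sum_k(Q_{k+l}-Q_k)$ telescopes and is $O(r)$. We obtain

$$h\sum_k\frac1p\sum_{i=k+1}^{k+p}\int\xi^2(a_i-a_k)^2\,d\mu_j\le C\sqrt r .$$

The quotient $(u_{k+p}-u_k)/r$ is the mean of these $a_i$. Jensen's inequality and a finite covering of $X$ finish the proof. ∎

### Proof of Proposition 4.1

**Step 1: $h\to0$ with $j$ fixed.** Let $u^h_t$ be the piecewise affine interpolation of the $u_k$. By Lemma 4.2 and the Arzelà–Ascoli theorem, a subsequence converges in $L^1$, for every $t\in(0,\tau)$, to some $\Phi^j_t\in\mathrm{PSH}(\theta_t)$. By (T7) and bounded convergence, it also converges in $L^2(J\times K_M,dt\otimes\mu_j)$, for all $J$ and $M$.

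In integrated form, the pointwise bounds of Lemma 4.2 are inequalities between quasi-psh functions, so they pass to the limit. Thus $\Phi^j$ is a potential satisfying (4.1), and also the analogue of (4.3), with constants independent of $j$. The last inequality of (4.1), together with (4.3), gives

$$\int_{K_M}|\Phi^j_t-\varphi_0|\,d\mu\to0\quad(t\to0),\quad\text{uniformly in }j\ge M. \tag{4.11}$$

For small real $r\ge h$, Lemma 4.4 with $p=\lfloor r/h\rfloor$, applied on a slightly larger interval, gives

$$\Big\|\dot u^h-\frac{u^h_{\cdot+r}-u^h}r\Big\|_{L^2(J\times K_M,\,dt\otimes\mu_j)}\le Cr^{1/4}+Ch/r .$$

For fixed $r$, the difference quotients converge in this space. Hence $\dot u^h$ is a Cauchy sequence, its limit is $\dot\Phi^j$, and

$$\Big\|\dot\Phi^j-\frac{\Phi^j_{\cdot+r}-\Phi^j}r\Big\|_{L^2(J\times K_M,\,dt\otimes\mu_j)}\le Cr^{1/4} \tag{4.12}$$

with $C$ independent of $j$.

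Pass to a further subsequence. For almost every $t$, with $k=\lceil t/h\rceil$, we then have $u_k\to\Phi^j_t$ in $L^1$ and

$$e^{\ell_k}\to f:=e^{\dot\Phi^j_t+F(t,\Phi^j_t)}\quad\text{in }L^1(\mu_j).$$

Apply (T6) with the form $\theta_t+\delta\omega$ and let $\delta\to0$. This gives $\mathrm{MA}_t(\Phi^j_t)\ge f\mu_j$. But

$$\int f\,d\mu_j=\lim\mathrm{vol}(\theta_{t_k})=\mathrm{vol}(\theta_t).$$

So equality holds and $\Phi^j_t\in\mathcal E(\theta_t)$.

Thus $\Phi^j$ solves (1.1) for the measure $\mu_j$, with initial value $\varphi_0$. It is admissible on every subinterval, because $(1+\varepsilon)v$ has positive mass for every $\theta_t$.

**Step 2: $j\to\infty$.** The potential $\Phi^{j+1}$ is a subsolution for $\mu_j$. By Theorem B, $\Phi^{j+1}\le\Phi^j$. The decreasing limit $\Phi$ is a potential satisfying (4.1). By (4.11), it has initial value $\varphi_0$.

By (4.12) and the same Cauchy argument, $\dot\Phi^j\to\dot\Phi$ in $L^2(J\times K_M,dt\otimes\mu)$. So along a subsequence, for almost every $t$, the densities $e^{\dot\Phi^j_t+F(t,\Phi^j_t)}$ converge to $e^{\dot\Phi_t+F(t,\Phi_t)}$ in every $L^1(K_M,\mu)$.

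Take $\xi$ as in (4.9). The psh functions $\max(g_t+\Phi^j_t,-M'')$ are uniformly bounded and decreasing in $j$, and $\xi^2\in\mathcal D$. The Bedford–Taylor convergence theorem and locality give $\xi^2\mathrm{MA}_t(\Phi^j_t)\to\xi^2\mathrm{MA}_t(\Phi_t)$ weakly. Therefore

$$\xi^2\,\mathrm{MA}_t(\Phi_t)=\xi^2e^{\dot\Phi_t+F(t,\Phi_t)}\mu .$$

Countably many of the sets $\{\xi\ne0\}$ cover $\{W<\infty\}$, and neither measure charges $\{W=\infty\}$. So $\Phi$ solves (1.1).

Finally, let $\varphi$ be a subsolution on $(c,d)\subset(0,\tau)$ with initial value $\le\Phi_c$ $\mu$-a.e. It is also a subsolution for $\mu_j$. Theorem B gives $\varphi\le\Phi^j$ for every $j$, so $\varphi\le\Phi$. Hence $\Phi$ is maximal. ∎

## 5. Proofs of Theorems A, C and D

### Proof of Theorem A

Two maximal solutions with the same initial value dominate each other, so they agree on their common interval. Lemma 2.1 and Proposition 4.1 give a maximal solution for a short time. Let $(0,T_*)$ be the union of the intervals $(0,b)$ on which one exists, and let $\Phi$ be the resulting maximal solution.

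Suppose $\Phi_a$ has mass at least $m>0$. There is a maximal solution starting from $\Phi_a$ on $(a,\min(a+\tau,T))$, where $\tau=\tau(m)$ is independent of $a$. It agrees with $\Phi$ on the overlap. The glued function is a maximal solution, by comparison on the two intervals in turn. Hence

$$T_*\ge\min(a+\tau(m),T). \tag{5.1}$$

If $T_*<T$, the mass of $\Phi_t$ must therefore tend to zero as $t\uparrow T_*$.

Suppose a subsolution $\varphi$ with initial value $\le\varphi_0$ exists beyond $T_*$. Let $\eta$ be a weight for it near $T_*$, chosen also below these $\varphi_t$. For almost every $t$ near $T_*$, the mass of $\varphi_t$ is at least

$$\int e^{(1+L)\eta-C}d\mu>0.$$

Since $\varphi\le\Phi$, (T1) gives the same lower bound for the mass of $\Phi_t$. This is a contradiction.

It remains to identify the $L^1$ limit at $t=0$. By (4.1), the family $(\Phi_t)$ is relatively compact in $L^1$ as $t\to0$. Any cluster point $u_*$ is $\theta_0$-psh, and equals $\varphi_0$ $\mu$-a.e. by (T7).

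Let $u\in\mathrm{PSH}(\theta_0)$ satisfy $u\le\varphi_0$ $\mu$-a.e. Then $\max(u,\varphi_0)=\varphi_0$ $\mu$-a.e., so both initial values have the same maximal solution. The last inequality of (4.1), applied to $\max(u,\varphi_0)$, gives $u_*\ge u$. Thus $u_*$ is the largest such function, namely $P_\mu\varphi_0$. ∎

### Proof of Theorem C

Let $v\le\varphi_0$ be the barrier on $[0,\tau]$ given by Lemma 2.1 with $m=\min_t\mathrm{vol}(\theta_t)$. It suffices to show that $\Phi_t\in\mathcal E(\theta_t)$ for $0<t<\tau$. Indeed, by (5.1) the argument can then be restarted at $\tau/2$ with the same $\tau$, and so on. Admissibility follows from (4.1), and uniqueness from Theorem B.

Fix $0<\delta\le\varepsilon/7$. By hypothesis and (T4), there are $\delta^2\omega$-psh functions $\chi',\rho\le0$ with

$$\mathrm{MA}_{\delta^2\omega}(\rho)=c\,e^{\chi'}\mu,\qquad c>0.$$

**Case 1.** By nefness and a partition of unity in $t$, there is a smooth function $p$ on $[0,\tau]\times X$ with $\theta_t+dd^cp_t\ge-\delta^2\omega$. The function $(1-\delta)p_0+\delta v$ is $\theta_0$-psh. By (T5), there is a $\delta^2\omega$-psh function $\sigma\le0$ with

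$$(1-\delta)p_0+\delta v+\sigma\le\varphi_0.$$

For $C>0$, put

$$y=\delta v+\sigma+\chi'+\rho-C,\qquad z_t=(1-\delta)p_t+(1+3Lt)y .$$

Then $z_0\le\varphi_0$. Since $7\delta^2\le\delta\varepsilon$,

$$\theta_t+dd^cz_t\ge(1-\delta)(\theta_t+\delta^2\omega+dd^cp_t)+(\delta^2\omega+dd^c\rho).$$

Moreover $\dot z+F(t,z)\le C'+Ly$, with $C'$ independent of $C$. For large $C$ this is at most $\chi'+\log c$. So $z$ is a subsolution, and $z\le\Phi$.

By (T1), the mass of $\Phi_t$ is at least $(1-\delta)^n\int(\theta_t+\delta^2\omega)^n$. As $\delta\to0$, this tends to $\mathrm{vol}(\theta_t)$.

**Case 2.** Write $\theta=\theta_t$ and take

$$z_t=(1-\delta)\varphi_0+\delta v+\rho+t(\chi'-C)\le\varphi_0.$$

Then

$$\theta+dd^cz_t\ge(1-\delta)(\theta+dd^c\varphi_0)+(\delta^2\omega+dd^c\rho).$$

Since $F$ is nondecreasing, $F(t,z)$ is bounded above independently of $C$. So $z$ is a subsolution for large $C$. The mass of $\Phi_t$ is therefore at least $(1-\delta)^n\mathrm{vol}(\theta)$. Let $\delta\to0$. ∎

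### Proof of Theorem D

Assume (H2) first, and let $\lambda\ge0$ be such that $F+\lambda r$ is nondecreasing. Theorem C gives $\Phi$ on $(0,T)$.

Fix a Kähler form $\Omega\ge\theta_t$ and solve $\mathrm{MA}_\Omega(\rho')=e^{\rho'}\mu$. Comparison with $\rho-C$, using (T3), shows that $\rho'$ is bounded. Let $\gamma(t)=Ce^{(\lambda+1)t}$. For large $C$:

- $\rho-\gamma$ is a subsolution starting below $\varphi_0$;
- $\rho'+\gamma$ is an admissible supersolution for the constant family $\Omega$, starting above $\varphi_0$.

Since $\Phi$ is a subsolution for $\Omega$, maximality and Theorem B give

$$\rho-\gamma\le\Phi\le\rho'+\gamma .$$

The constant $C$ depends on $F$ only through $\lambda$ and $\sup|F(\cdot,\cdot,0)|$. So if $F$ is only locally Lipschitz, we may truncate its last argument outside a large interval and obtain a solution of the original equation. Bounded solutions are admissible, so uniqueness follows from Theorem B, again after truncation.

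Suppose finally that $\pm\dot\theta_t\le A_0\theta_t$. Then $e^{-A_0T}\theta_0\le\theta_t\le e^{A_0T}\theta_0$. For large $C$, the bounded function $v=\rho/4-C$ lies below $\varphi_0$ and $\Phi$. It satisfies (2.1) with

$$\beta=\theta_0,\qquad R=\tfrac14(\theta+dd^c\rho),\qquad\varepsilon=\tfrac12e^{-A_0T},\qquad N=\max(L,A_0e^{A_0T}).$$

Apply (4.1) on finitely many overlapping intervals of length at most $\varepsilon/(10N)$. This gives $n\log t-C\le\dot\Phi_t\le C/t$.

The last inequality of (4.1), applied to the initial value $P_\mu\varphi_0$, gives $\liminf_{t\to0}\Phi_t\ge P_\mu\varphi_0$ at every point. The reverse inequality for the limsup follows from $L^1$ convergence and the sub-mean value inequality. ∎
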